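\documentclass[oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thmen}{Theorem}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gen}{\mathrm{gen}}

\title[Functoriality and Whittaker coefficients for $\SO_{2n}^*$]{Langlands functoriality and Whittaker coefficients for $\SO_{2n}^*$ in positive characteristic}
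\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a quasi-split even special orthogonal group over a global function field. By work of Lomel\'i and del Castillo, every globally generic cuspidal automorphic representation of $G$ lifts to a general linear group. We prove an exact formula for the Whittaker coefficients of such a representation in terms of its lift, namely the formula conjectured over number fields by Lapid and Mao. Together with it we determine the image and the fibres of the lift. There is no restriction on the ramification or on the characteristic, which may be $2$. As an application, we obtain a Kuznetsov formula whose spectral side is a sum over Galois representations.
\end{abstract}
\maketitle

\section*{Introduction}
Let $F$ be a global function field of characteristic $p$, with ring of ad\`eles $\A$. Let $E$ be a quadratic \'etale $F$-algebra with quadratic character $\eta$, and let $G$ be the quasi-split special orthogonal group in $2n\geq4$ variables attached to $E$. Thus $G=\SO_{2n}^*$ if $E$ is a field, and $G$ is split otherwise. Langlands functoriality for the standard representation of ${}^LG$ predicts a lift of automorphic representations from $G$ to $\GL_{2n}$.

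Over number fields, the lift of globally generic cuspidal representations was constructed by Cogdell, Kim, Piatetski-Shapiro and Shahidi, and its image was determined by the descent of Ginzburg, Rallis and Soudry; see \cite{CPSS,GRS}. Over function fields the lift is due to Lomel\'i \cite{Lo1,Lo2} for split $G$, and to del Castillo \cite{dC} for $\SO_{2n}^*$. The main theorem of \cite{dC} says that the lift is an isobaric sum of distinct unitary self-dual cuspidal representations and that it preserves $\gamma$-factors. The description of the image is left there as a conjecture. Concerning the fibres, a local converse theorem is proved in \cite{HKK} for $p\neq2$, under a working hypothesis.

Lapid and Mao \cite{LM1} conjectured a quantitative relation: the size of the Whittaker coefficients of a cusp form should be determined by its lift. They studied the metaplectic analogue \cite{LM2}, Morimoto treated even unitary groups \cite{Mo}, and the recent preprint \cite{Pre} treats symplectic and even orthogonal groups using descent from a metaplectic group. As far as we know, these works concern number fields.

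In this article we prove this relation over $F$, and we determine the image and the fibres. Fix a non-degenerate automorphic character $\psi_U$ of a maximal unipotent subgroup $U$, and an outer involution $c$ of $G$ preserving it. Let $W_\varphi$ be the Whittaker function of a cusp form $\varphi$, and let $\cC^{\gen}$ be the orthogonal complement of $\{\varphi: W_\varphi=0\}$ in the space of cusp forms. Each globally generic cuspidal representation occurs exactly once in $\cC^{\gen}$. Let $\mathcal T$ be the set of isobaric sums
\[\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_d\]
on $\GL_{2n}(\A)$ with central character $\eta$, where the $\Pi_i$ are distinct unitary cuspidal representations and each $L(s,\Pi_i,\Sym^2)$ has a pole at $s=1$.

\begin{thmen}
Let $p$ be any prime.
\begin{enumerate}
\item The lift maps the set of globally generic cuspidal representations of $G(\A)$ onto $\mathcal T$. Its fibres are the sets $\{\pi,\pi^c\}$.
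\item Let $\pi\subset\cC^{\gen}$ be irreducible, with lift $\Pi_1\boxplus\cdots\boxplus\Pi_d=\Pi$. Put $e_\pi=1$ if $\pi\cong\pi^c$, and $e_\pi=2$ otherwise. Then, for $\varphi\in\pi$ and every sufficiently large finite set $S$ of places,
\[|W_\varphi(1)|^2=\frac{1}{2^{d-1}e_\pi}\cdot\frac{\Delta^S}{L^S(1,\Pi,\wedge^2)}\int^{\mathrm{st}}_{U(F_S)}\langle\pi(u)\varphi,\varphi\rangle\,\psi_U^{-1}(u)\,du.\]
Here $\Delta^S=L^S(n,\eta)\prod_{i=1}^{n-1}\zeta_F^S(2i)$, and the Petersson product is taken for the Tamagawa measure.
\end{enumerate}
\end{thmen}

As in the work of Lapid and Mao, we compute the Whittaker coefficient of the descent of $\Pi$ in two ways. The descent, its Bessel modules and the exchange of roots come from \cite{GRS}; see also \cite{HS}. The Rankin--Selberg integrals go back to Gelbart--Piatetski-Shapiro, Ginzburg and Soudry; see \cite{GRS,Ka}. We prove what we need of these theories, since characteristic $2$ brings inseparable orbits of characters and replaces the Heisenberg group by an abelian group.

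Two steps differ from the usual method. First, we fix the local constants by one asymptotic computation, valid for all generic representations at once. It rests on the ideas of Kloosterman germs \cite{JY} and of Howe vectors. Second, we deduce rigidity from a Kuznetsov formula, instead of from the irreducibility of a local descent as in \cite{JS}. We do not describe the non-generic cusp forms with a given lift.

As an application, we write the cuspidal Kuznetsov formula for $G$ in terms of Galois representations (Theorem \ref{kuz}).

\section{Notation}
We write $[A]=A(F)\backslash A(\A)$ and fix a non-trivial character $\psi$ of $F\backslash\A$. Each $F_v$ carries the self-dual measure. Unipotent groups carry the measures given by rational coordinates, so that their adelic quotients have volume $1$. A stable integral $\int^{\mathrm{st}}$ is the common value of the integrals over all sufficiently large compact open subgroups.

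The letter $S$ denotes a finite set of at least two places. Outside $S$ we require that $\psi$ and $\Pi$ be unramified, and that the finitely many rational data chosen below be integral with good reduction. Then $\prod_{v\notin S}G(\mathcal O_v)$ has volume $1/\Delta^S$.

Normalized induction is written $i_P^G$, $\times$ or $\rtimes$. We use the derivatives $\rho^{(j)}$ and the functor $\Phi^-$ of \cite{BZ2}. We identify $\overline{\mathbb Q}_l$ with $\mathbb C$ for a prime $l\neq p$.

\section{Quasi-split even special orthogonal group}
\subsection{Definitions}
Let $(V,Q)$ be the orthogonal sum of hyperbolic planes $\langle x_i,x_i^*\rangle$ and $\langle y_i,y_i^*\rangle$, for $1\leq i\leq n$, and of a line $Fe$ with $Q(e)=1$. We write $(\ ,\ )$ for the polar form; if $p=2$ its radical is $Fe$. Let $H=\SO(V)$. For a singular vector $z$ and $w\perp z$, the group $H$ contains the transformation
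\[T(z,w)\colon x\mapsto x+(x,w)z-(x,z)w-Q(w)(x,z)z.\]
Put $x_{n+j}=(-1)^{j-1}y^*_{n+1-j}$ and $x^*_{n+j}=(-1)^{j-1}y_{n+1-j}$. Let $V_m$ be the orthogonal complement of the $x_i,x_i^*$ with $i\leq m$, and let $N_m$ be the product of the \emph{rows} $T(x_i,V_i)$ with $i\leq m$. A linear form $\xi$ on $V_m$ defines a character $\psi_\xi$ of $N_m$ by
\[\psi_\xi(T(x_i,w))=\psi((w,x_{i+1}))\quad(i<m),\qquad\psi_\xi(T(x_m,w))=\psi(\xi(w)).\]
We call $\xi$ \emph{regular} if it is not of the form $(\cdot,z)$ with $Q(z)=0$. A regular form over $F$ stays regular over $F_v$, since $F\cap F_v^2=F^2$ when $p=2$.

Let $Y=\langle y_1,\dots,y_{n-1}\rangle$ and $V^\flat=\langle y_n,e,y_n^*\rangle$. Let $\lambda_{a,b}$ be the form on $V_n$ with values $1,a,b$ on $y_n,e,y_n^*$ and $0$ on the other basis vectors. On $V^\flat\cap\ker\lambda_{a,b}$, the form $Q$ is the norm form of $E_{a,b}=F[t]/(t^2-at-b)$. Fix $a,b$ with $E_{a,b}\cong E$, taking $a=0$ if $p\neq2$, and put $\lambda=\lambda_{a,b}$, $\lambda_0=\lambda_{0,0}$. Then
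\[G=\SO(\ker\lambda)\subset H'=\SO(V_n),\]
and $G$ normalizes $(N_n,\psi_\lambda)$. Let $U\subset G$ be the maximal unipotent subgroup attached to the flag $y_1,\dots,y_{n-1}$, and put
\[\psi_U(u)=\psi\Big(\sum_{j<n}(uy_{j+1},y_j^*)\Big).\]
All non-degenerate automorphic characters are conjugate under $G_{\mathrm{ad}}(F)$, so it suffices to treat this one. Genericity always refers to $\psi_U$.

\subsection{Structure}\label{structure}
Let $L=\langle x_1^*,\dots,x_{2n}^*\rangle$ and $L'=\langle y_1,\dots,y_n\rangle$. Let $P\subset H$ and $P'\subset H'$ be their stabilizers, and let $\bar N$, $\bar N'$ be the opposite unipotent radicals. Then $\bar N=(\bar N\cap N_n)\rtimes\bar N'$. Let $z_t$ be the central element of the Levi subgroup $\GL(L)$ that acts on $L$ by $t^{-1}$. The involution $c$ is conjugation by the element
\[c=z_{-1}\quad(p\neq2),\qquad c=T(y_n,ae)\quad(p=2).\]

Let $P_Y=(\GL(Y)\times\SO(E))N_Y$ be the stabilizer of $Y$ in $G$. By Witt's theorem, $G$ acts transitively on the maximal totally singular subspaces of $V_n$ not contained in $\ker\lambda$. The stabilizer of $L'$ is $R=\GL(Y)N_Y$. The orbit map is smooth, since its differential is the surjection $\wedge^2\ker\lambda\to\wedge^2(V_n/L')$.

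The image of $R$ in $\GL(L')$ is the mirabolic subgroup $\cM$, and $U$ is the preimage of the upper unitriangular group $U_\cM$. The kernel $N'$ is generated by the $T(y,w)$ with $y\in Y$ and $w\in Y+\langle e-ay_n\rangle$. We let $N_0'$ be the group obtained by replacing $e-ay_n$ by $e$, and we use the same coordinates on both groups. We choose the gauge form of $G$ to be, at the identity, the product of the coordinate forms on $N'$, $U_\cM$, the lower triangular subgroup of $\GL(Y)$, and $\bar N'$.

\subsection{Parameters and lifts}
A \emph{parameter} is an $\SO_{2n}$-conjugacy class of continuous semisimple homomorphisms from a Galois or Weil group to $\mathbf O_{2n}$, with determinant $\eta$. Two parameters with the same underlying representation are equal or are exchanged by $c$. A global parameter is \emph{elliptic} if it is a sum of distinct irreducible orthogonal representations. We use the following results.

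\smallskip
(P1) \cite{LL,De}. Cuspidal representations of $\GL_m(\A)$ with central character of finite order correspond to irreducible Galois representations with determinant of finite order, compatibly with the local correspondence. Unitary cuspidal representations are tempered everywhere. If $\rho$ is semisimple and pure of weight $0$, then $L^S(s,\rho)$ has no zero for $\operatorname{Re}(s)\geq1$, and the order of its pole at $1$ is the multiplicity of the trivial representation. In particular $\mathcal T$ corresponds to the set of elliptic parameters modulo $c$.

\smallskip
(P2) \cite{VL,GL}, see \cite[\S2]{GHS}. The space of cusp forms on $G$ is a direct sum of $G(\A)$-modules $\mathfrak H_\sigma$ indexed by parameters. Every irreducible representation of $G(F_v)$ has a parameter, compatibly with parabolic induction and with the Satake isomorphism. If $\pi$ occurs in $\mathfrak H_\sigma$, the parameter of $\pi_v$ is the semisimplification of $\sigma_v$, and $\sigma$ is unramified wherever $G$ and $\pi$ are. Both constructions commute with $c$.

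\smallskip
(P3) \cite{dC,Lo1,Lo2}. A globally generic cuspidal representation lifts to an isobaric sum of distinct unitary self-dual cuspidal representations. The lift preserves the $\gamma$-factors of pairs at every place.

\smallskip
By (P2), the lift in (P3) lies in $\mathcal T$. If $\Pi\in\mathcal T$ corresponds to $\sigma$, we put $\cC_\Pi=\mathfrak H_\sigma+\mathfrak H_{\sigma^c}$. This is the space of all cusp forms with weak lift $\Pi$.

\section{Local Rankin--Selberg integrals}
In this section and the next, $k=F_v$, $q$ is the order of its residue field, and groups are identified with their $k$-points. Let $\Gamma=\text{c-Ind}_U^G\psi_U$, and let $\Gamma_j$ be the analogous representation in $2j$ variables. For $\psi_U$-Whittaker functions $\phi,W$ put $\langle\phi,W\rangle=\int_{U\backslash G}\phi\overline W$.

Let $\tau$ be a representation of $\GL(L)$ of finite length with a unique Whittaker functional $\ell$, for the restriction of the character $\psi_0$ of $N_{2n}$. For $f\in I(\tau,s)=i_P^H(\tau|\det|^s)$ and $\xi\in\{\lambda,\lambda_0\}$, put
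\[\cA_\xi f(h)=\int_{\bar N\cap N_n}\ell(f(xh))\psi_\xi^{-1}(x)\,dx,\qquad Mf(h)=\int_{\bar N}f(xh)\,dx.\]
The Rankin--Selberg integral is $\langle\cA_\lambda f,W\rangle$. By the usual gauge estimates, these integrals converge absolutely for $\operatorname{Re}(s)\gg0$.

\subsection{Bessel modules}
Let $B_\xi$ be the exact functor of $(N_m,\psi_\xi)$-coinvariants. Let $r\in\{0,1\}$, let $\rho$ be a smooth representation of $\GL_{2n-r}$, and let $\mu$ be a character of $\SO_{2r+1}$.

\begin{lem}\label{bessel}
\begin{enumerate}
\item For $r=0$, the module $B_\lambda(i_P^H\rho)$ has a filtration with quotients
\[\rho^{(2n-j)}|\det|^{1/2}\rtimes\Gamma_{n-j},\qquad0\leq j\leq n.\]
The index $j=n$ occurs twice if $E$ splits over $k$, and not at all otherwise. The term $j=0$ is a submodule, the image of the sections supported in $PN_nG$. If $\rho=\tau|\det|^s$, then $\cA_\lambda$ identifies it with $\Gamma$. The same holds for the restriction of $i_{P'}^{H'}\rho'$ to $G$, with the derivatives $\rho'^{(n-j)}$.
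\item Suppose that $\rho^{(j)}=0$ for $j>n$, that $m\geq n$, and that $\xi$ is regular. Then $B_\xi(\rho\rtimes\mu)=0$ unless $m=n$ and $\xi$ vanishes on a totally singular subspace of dimension $n-r$. If $m=n$ and $\ker\xi$ is non-degenerate, the module is glued from representations $\rho^{(n)}|\det|^{1/2}\rtimes\mu$ of $\SO(\ker\xi)$, one for each orbit of such subspaces.
\end{enumerate}
\end{lem}
\begin{proof}
View $\rho\rtimes\mu$ as the sections of a sheaf on the space of totally singular subspaces $\Lambda$ of dimension $2n-r$. The normalizer of $N_m$ has finitely many orbits, represented by coordinate subspaces. Let $\Lambda'=\Lambda\cap V_m$.

If $x_m^*\notin\Lambda$, then $T(x_m,\Lambda'^\perp)$ acts trivially on the stalk. The character $\psi_\xi$ is non-trivial on this group, because the forms vanishing on $\Lambda'^\perp$ are the $(\cdot,z)$ with $z\in\Lambda'$. So the orbit does not contribute. If $x_{i+1}^*\in\Lambda$ and $x_i^*\notin\Lambda$, the same argument applies to $T(x_i,kx_{i+1}^*)$.

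Only $\Lambda=\Lambda'+\langle x_1^*,\dots,x_m^*\rangle$ remains. Hence $B_\xi$ is the space of sections of a sheaf on the Grassmannian of the $\Lambda'$. Up to a twist, its stalk is $\rho^{(m)}$ if $\xi(\Lambda')=0$. Otherwise the stalk is $(\Phi^-)^m\rho$, a representation of a mirabolic group glued from the $\rho^{(j)}$ with $j>m$. Both assertions follow from \S\ref{structure} and induction in stages, up to the twist.

On the factor $\GL_j$, the induction, the derivative and the integration over $N_n$ contribute $|\det|$ to the powers $(2n+r)/2$, $(2n-r-j)/2$ and $-n$. Their sum $n-j/2$ exceeds by $1/2$ the exponent $(2n-j-1)/2$ required for normalized induction in $G$. For $H'$ the sum is again $n/2+(n-j)/2$.
\end{proof}

\subsection{The unramified computation}
\begin{pro}\label{unr}
Let $v\notin S$. Let $\pi$ be a tempered unramified generic representation of $G$, and let $\tau$ be unramified. Take spherical vectors with $W(1)=\ell(f(1))=1$, and give $G(\mathcal O)$ volume $1$. Then
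\[\langle\cA_\lambda f,W\rangle=\frac{L(s+\frac12,\tilde\pi\times\tau)}{L(2s+1,\tau,\Sym^2)}.\]
\end{pro}
\begin{proof}
Let $\mathrm A\in\mathbf O_{2n}(\mathbb C)$ be the Satake parameter of $\tilde\pi$. Write $\tau|\det|^s=\chi_1\times\cdots\times\chi_{2n}$, with $\chi_i$ attached to $x_i^*$, and put $\zeta_i=q^{-1/2}\chi_i(\varpi)$. The expected value is
\[\prod_{i\leq j}(1-\zeta_i\zeta_j)\Big/\prod_i\det(1-\zeta_i\mathrm A).\]

(\emph{The group $H'$}). Consider first $\int_{U\backslash G}\ell(f'(g))\overline{W(g)}\,dg$, for a spherical section $f'$ on $H'$ with $n$ variables $\zeta_i$. If $E$ splits, the element $\varpi^j$ of $\SO(E)$ has Iwasawa component $\varpi^{|j|}$ in $\SO(V^\flat)$. If $E$ is inert, $\SO(E)$ is compact. In both cases the formula of \cite{CS} gives
\[\sum_\kappa o_\kappa(\mathrm A)s_\kappa(\zeta),\]
where $\kappa$ runs over the partitions with at most $n$ parts, $o_\kappa$ is the corresponding character of $\mathbf O_{2n}$, and $s_\kappa$ is the Schur polynomial. By Littlewood's identity, this sum has the expected value.

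(\emph{Poles}). Regard the $\zeta_i$ as indeterminates. Let $\mathfrak z$ be the element of the Bernstein centre of $G$, with coefficients in $\mathbb C[\zeta^{\pm1}]$, that equals $\prod_i\det(1-\zeta_i\,\cdot)$ on the unramified component and $0$ on the others. By Lemma \ref{bessel}(1), a power of $\mathfrak z$ maps the Bessel module into $\Gamma\otimes\mathbb C[\zeta^{\pm1}]$. So the integral is rational, with poles only where some $\det(1-\zeta_i\mathrm A)$ vanishes. Away from there it spans the space of $G$-invariant pairings. The same holds for $H'$.

(\emph{Functional equation}). Let $Z$ and $Z'$ be the integrals for $H$ and $H'$, with $\ell$ given by the Jacquet integral. If $f$ is supported in the open cell for the parabolic subgroup with Levi $\GL_1^n\times H'$, Fubini's theorem and analytic continuation give
\[Z(f)=\int_{N_n}Z'\big((uf)|_{H'}\big)\psi_\lambda^{-1}(u)\,du.\]
By uniqueness, the intertwining operator for $\chi_{2n}\mapsto\chi_{2n}^{-1}$ multiplies each of $Z$ and $Z'$ by a scalar. The displayed formula shows that the two scalars agree. Hence the ratio of their spherical values is invariant under $\zeta_{2n}\mapsto q^{-1}\zeta_{2n}^{-1}$. The spherical Jacquet integral is $\prod_{i<j}(1-q^{-1}\zeta_i/\zeta_j)$, and this substitution exchanges $1-\zeta_i\zeta_{2n}$ with $1-q^{-1}\zeta_i/\zeta_{2n}$.

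Let $\mathcal R$ be the quotient of $\langle\cA_\lambda f,W\rangle$ by its expected value. It is symmetric in the $\zeta_i$, and by the above it is invariant under each $\zeta_i\mapsto q^{-1}\zeta_i^{-1}$. Its poles lie on hypersurfaces $\zeta_i\zeta_j=1$, or $\zeta_i=\alpha$ with $|\alpha|=1$. The substitution moves each of these to a hypersurface outside this list, so $\mathcal R$ is a Laurent polynomial. As $\operatorname{Re}(s)\to+\infty$, only the integral points contribute to the limit, and $\mathcal R\to1$. A non-constant invariant Laurent polynomial contains monomials of negative total degree. Thus $\mathcal R=1$.
\end{proof}

\section{A local identity}
For $\phi\in\Gamma$ and a smooth vector $W\in\operatorname{Ind}_U^G\psi_U$ we put, when it exists,
\[[\phi,W]=\int_U^{\mathrm{st}}\langle u\phi,W\rangle\psi_U^{-1}(u)\,du.\]

\subsection{Germs of Whittaker functions}
\begin{lem}\label{germ}
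If $W$ vanishes on the centre of $G$, there is a $U\times U$-stable open neighbourhood $\mathcal U$ of $P_Y$ such that $[\phi,W]=0$ for all $\phi\in\Gamma$ supported in $\mathcal U$.
\end{lem}
\begin{proof}
For each standard maximal parabolic subgroup $P_\alpha$, let $D_\alpha$ be the extreme matrix coefficient attached to the top exterior power of its nilradical, so that $D_\alpha(g)\neq0$ exactly when $g^{-1}P_\alpha g$ is opposite to a standard parabolic subgroup. It is $U\times U$-invariant, and $|D_\alpha(tg)|=\delta_{P_\alpha}(t)^{-1}|D_\alpha(g)|$ for $t$ in the maximal torus. It vanishes on $P_Y$, because the nilradicals of $P_\alpha$ and $P_Y$ meet.

Let $\mathcal X$ be the space of pairs $(B',\theta)$, where $B'$ is a Borel subgroup and $\theta$ is a character of its unipotent radical $U'$, trivial on the non-simple root groups. It is a vector bundle over the flag variety, and we map $g$ to $(g^{-1}Bg,\psi_U(g\cdot g^{-1}))$. The support of a smooth Whittaker function has relatively compact image. Hence these functions form the compactly supported sections of an equivariant sheaf on $\mathcal X$ \cite[1.14]{BZ1}. The group $U'$ acts on the stalk at $(B',\theta)$ by $\theta$. Our hypothesis says that $W$ has zero germ at $(B,\psi_U)$.

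Let $\mathcal Z\subset\mathcal X$ be the closed set where all $D_\alpha$ vanish. Suppose that $(B',\theta)\in\mathcal Z$ and that $\theta=\psi_U$ on $U\cap U'$. We may assume $B'=w^{-1}Bw$. Then $w$ sends each simple root to a simple or a negative root. So $w$ is the product of the longest elements of $G$ and of a standard Levi subgroup. If this Levi subgroup were proper, some $D_\alpha(w)$ would be non-zero. Hence $(B',\theta)=(B,\psi_U)$.

By \cite[6.9]{BZ1}, the sections over $\mathcal Z\smallsetminus\{(B,\psi_U)\}$ have no $(U,\psi_U)$-coinvariants. So the $\psi_U$-average $W_0$ of $W$ over some compact open subgroup of $U$ vanishes on $\mathcal Z$. If $g=utk_0$ is the Iwasawa decomposition of a point of the support of $W_0$, then $\max_\alpha|D_\alpha(k_0)|$ is bounded below and each $\delta_{P_\alpha}(t)$ is bounded above. Thus $W_0$ vanishes on $\mathcal U=\{\max_\alpha|D_\alpha|<\epsilon\}$ for some $\epsilon>0$. So do all further averages of $W_0$.
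\end{proof}

\subsection{Howe subgroups}
For $m\geq1$, choose $\gamma\in k^\times$ so that $\gamma\mathfrak p^{2m}$ is the conductor of $\psi$. Let $K_m\subset\GL(L')$ be the group of matrices $1+(h_{ij})$ with $h_{ij}\in\gamma^{j-i}\mathfrak p^m$. It carries the character $\chi_m=\psi(\sum_jh_{j,j+1})$. We have $K_m\cap\cM=U_m\bar B_m$, where $U_m\subset U_\cM$, and where $\bar B_m\subset\GL(Y)$ is lower triangular and shrinks to $1$ as $m$ grows. The entries $(i,j+1)$ of $U_m$ and $(j,i)$ of $\bar B_m$ range over dual lattices, so
\begin{equation}\label{vol}
\vol(U_m)\vol(\bar B_m)=1.
\end{equation}

\begin{lem}\label{howe}
A function on $\cM$ that transforms by $\chi_m$ under $K_m\cap\cM$ on both sides is supported on $K_m\cap\cM$.
\end{lem}
\begin{proof}
A smooth $\cM$-module $X$ defines a sheaf on the character group of the last column. The vectors transforming by $\chi_m$ under the last column of $K_m\cap\cM$ are its sections over a single $(K_m\cap\cM)$-orbit. So the $\chi_m$-eigenspace of $X$ is isomorphic to the analogous eigenspace of $\Phi^-X$, and by induction to $X_{U_\cM,\psi_U}$. Therefore the representation compactly induced from $\chi_m$ is isomorphic to $\text{c-Ind}_{U_\cM}^\cM\psi_U$. This representation is irreducible, so the Hecke algebra of $\chi_m$ has dimension one.
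\end{proof}

\subsection{The identity}
\begin{pro}\label{local}
Let $\tau$ be irreducible and tempered. There is $f\in I(\tau,\frac12)$ with the following property. For every smooth $W\in\operatorname{Ind}_U^G\psi_U$ and all sufficiently small $t$, the section $z_tf$ is supported in $PN_nG$ and
\[[\cA_\lambda(z_tf),W]=\overline{W(1)}\int_{N_0'}\ell\big(M(z_tf)(y)\big)\,dy.\]
The last integral is non-zero.
\end{pro}
\begin{proof}
(\emph{Gram matrices}). For $h\in H'$, let $\Gr(h)$ be the matrix $((h^{-1}y_i,y_j))_{i,j}$. Then $\Gr(p_1hp_2)={}^tp_1^{-1}\Gr(h)p_2$ for $p_1,p_2\in P'$ acting on $L'$. An element $x\in\bar N'$ is determined by $Z=\Gr(x)$ and by the coefficient $\beta(l)$ of $e$ in $x^{-1}l$, for $l\in L'$. These are subject only to $Z(l,l)=-\beta(l)^2$. If $Z$ is lower triangular, then
\begin{equation}\label{tri}
Z_{ii}=-\beta_i^2,\qquad Z_{ij}=-2\beta_i\beta_j\quad(i>j).
\end{equation}
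If $Z={}^tu\,\delta\,u'$ with $u,u'\in U_\cM$ and $\delta$ diagonal, then \eqref{tri} applies to ${}^tu'^{-1}Zu'^{-1}$, whose diagonal is $\delta$. Let $\Omega$ be a compact set of matrices with non-zero leading principal minors. We deduce:
\begin{itemize}
\item[$(*)$] The $x\in\bar N'$ such that ${}^th^{-1}\Gr(x)\in{}^tU_\cM\Omega$ for some $h$ near $1$ form a bounded set.
\end{itemize}
Here one reduces to $h=1$ by multiplying on the right by $h^{-1}$ and enlarging $\Omega$ slightly.

(\emph{The section}). Choose $x_0\in\bar N'$ as in \eqref{tri}, with all $\beta_i\neq0$ and with $\psi$ trivial on each $(\beta_{i+1}/\beta_i)\mathcal O$. Let $\varphi'$ be the characteristic function of a small neighbourhood of $x_0$. Let $w$ be the function on $\GL(L')$ given by $w(uh)=\psi_U(u)$ for $u\in U_\cM$ and $h$ in a small compact open subgroup, and by $0$ elsewhere. Define $f'$ on $H'$, with support in $P'\bar N'$, by $f'(px)=w(p)\varphi'(x)$. On its support $\Gr$ takes values in ${}^tU_\cM\Omega$, for a small neighbourhood $\Omega$ of $\Gr(x_0)$. Put
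\[\mathcal K(f')=\int_{N_0'}\int_{\bar N'}f'(xy)\,dx\,dy.\]
On the support of the integrand, $x$ is bounded by $(*)$. So is $y$, because the unipotent radical of $P'$ acts simply transitively on the subspaces opposite to $L'$. If $f'(xy)\neq0$, then $f'(xy)=\psi_U(u)$ with ${}^tu\Gr(x)\in\Omega$. By \eqref{tri}, $u_{i,i+1}\in(\beta_{i+1}/\beta_i)\mathcal O$. Hence the integrand is non-negative and $\mathcal K(f')>0$.

By the theory of the Kirillov model, there is $v_\tau\in\tau$ whose Whittaker function restricts to $w$ on $\GL(L')$. Let $f$ be supported in $P\bar N$, with $f(x''x)=\varphi''(x'')\varphi'(x)v_\tau$, where $\varphi''$ is the characteristic function of a compact open subset of $\bar N\cap N_n$. This defines $f$ for every $s$. For small $t$, the support of $z_tf$ lies in $PN_nG$.

Put $f'_t(h)=f'(z_t^{-1}hz_t)$. Let $h=px$ fix $\xi\in\{\lambda,\lambda_0\}$, and move $p$ to the left in the integral defining $\cA_\xi(z_tf)(h)$. The Jacobian cancels $\delta_P^{1/2}(p)$. The character becomes $\psi_{\xi\circ x^{-1}}$, which is trivial on the support when $t$ is small. Thus $\cA_\xi(z_tf)(h)=\kappa_tf'_t(h)$, with $\kappa_t\neq0$ independent of $\xi$. It follows that $\ell(M(z_tf)(y))=\kappa_t\int_{\bar N'}f'_t(xy)\,dx$ for $y\in N_0'$, first for $\operatorname{Re}(s)\gg0$ and then for $s=\frac12$. With $\phi_t=f'_t|_G$, it remains to prove
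\begin{equation}\label{goal}
[\phi_t,W]=\overline{W(1)}\,\mathcal K(f'_t).
\end{equation}

(\emph{Reduction to a Howe vector}). Take $m$ large, so that $\bar B_m$ fixes $f'$ and hence every $\phi_t$. Let $w_m$ be the Whittaker function on $\GL(L')$ supported on $U_\cM K_m$ that extends $\chi_m$. Let $\mathcal N\subset\bar N'$ be a compact open subgroup normalized by $K_m$, which we make very small by conjugating it by some $z_{t'}$. Let $W^+\in\Gamma$ be the restriction to $G$ of $px\mapsto w_m(p)1_{\mathcal N}(x)$. This function transforms by $\chi_m$ under a compact subset of $R$ that maps onto $K_m\cap\cM$.

By Lemma \ref{germ}, for small $t$ we may replace $W$ by $W(1)W^++W(-1)W^-$, where $W^-(g)=W^+(-g)$. The second term is omitted if $p=2$. Consider the pairing
\[\mathcal I(\phi,W')=\int_{N'}\langle y\phi,W'\rangle\,dy,\]
for $\phi,W'\in\Gamma$ with $\Gr$ invertible on the support of $\phi$. The integrand has compact support. The pairing factors through the $N'$-coinvariants, and is $\cM$-invariant up to a positive character. The $\psi_U$-average of $\phi_t$ over $U_m$ transforms by $\chi_m$. So Lemma \ref{howe} gives
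\[[\phi_t,W^\pm]=\vol(U_m)\,\mathcal I(\phi_t,W^\pm).\]

On the support of $y\phi_t$, the Gram matrix lies in $t^2\,{}^tU_\cM\Omega$. So it sends some bounded vector with last coordinate $1$ to $(0,\dots,0,O(t^2))$. Near $-1\in G$, it is close to a non-zero multiple of the matrix unit $E_{nn}$. These conditions are incompatible, so $\mathcal I(\phi_t,W^-)=0$.

(\emph{The limit}). Let $x\mapsto p(x)x\in G$ be an analytic section over $\mathcal N$, with $p(x)\in P'$ and $p(1)=1$. By our choice of gauge form,
\[\mathcal I(\phi_t,W^+)=\int_{\bar B_m}\int_{\mathcal N}\int_{N'}f'_t(b\,p(x)xy)\,dy\,dx\,db.\]
Put $x=z_tx'z_t^{-1}$ and $y=z_ty'z_t^{-1}$. By $(*)$, on the support $x'$ stays in a compact set independent of $t$, and then so does $y'$. As $t\to0$, the Levi part of $p(x)$ tends to $1$, and the group $z_t^{-1}N'z_t$ tends to $N_0'$ in our coordinates. Since $f'$ is locally constant, for small $t$ the integral equals
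\[\int_{\bar B_m}\int_{\bar N'}\int_{N_0'}f'_t(bxy)\,dy\,dx\,db=\vol(\bar B_m)\,\mathcal K(f'_t).\]
The last equality holds because $\bar B_m$ normalizes $\bar N'$ and $N_0'$ and fixes $f'_t$. Now \eqref{vol} gives \eqref{goal}.
\end{proof}

\section{Descent and Whittaker coefficients}
Fix $\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_d\in\mathcal T$, realized by Eisenstein series on $\GL(L)$. Since the $\Pi_i$ are distinct, its global Whittaker functional $\ell=\bigotimes\ell_v$ is non-zero.

\subsection{The residual representation}\label{residual}
Consider the Eisenstein series on $H$ induced from $\bigotimes_i\Pi_i|\det|^{s_i}$, near $s_1=\cdots=s_d=\frac12$. Its poles are those of its cuspidal constant terms \cite[IV.1.9]{MW}. By (P1), the rank one intertwining operators in $s_i\pm s_j$ are holomorphic there, and those in $2s_i$ have simple poles. So the series becomes holomorphic after multiplication by $\prod_i(s_i-\frac12)$. Restricting to $s_i=s$, we define
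\[\cE(f)=\lim_{s\to1/2}(s-\tfrac12)^dE(f,s),\qquad f\in I(\Pi,\tfrac12).\]
In the constant term along $\bar N$, only the term that changes the signs of all the $s_i$ survives. It is $\lim(s-\frac12)^dMf$, and it determines $\cE(f)$. Hence the space $\cE$ of these forms is the tensor product of the Langlands quotients $\cE_v$ of the $I(\Pi_v,\frac12)$.

Let $\cW$ be the coefficient along $(N_{2n},\psi_0)$. If $f$ is the normalized spherical vector outside $S$, then
\begin{equation}\label{const}
\cW(\cE(f))=\kappa_0\prod_{v\in S}\ell_v(Mf_v(1)),\qquad\kappa_0=\lim_{s\to1/2}\frac{(s-\frac12)^dL^S(2s,\Pi,\Sym^2)}{L^S(2s+1,\Pi,\Sym^2)}\neq0.
\end{equation}
For $\Psi\in\cE$, let $\cD\Psi$ be the restriction to $[G]$ of its coefficient along $(N_n,\psi_\lambda)$.

\begin{pro}\label{vanish}
Let $\xi$ be a regular rational form on $V_m$. The coefficient along $(N_m,\psi_\xi)$ vanishes on $\cE$ if $m>n$. It also vanishes if $m=n$, $\xi=\lambda_{a',b'}$ and $E_{a',b'}\not\cong E$. Moreover $\cD\Psi\in\cC_\Pi$.
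\end{pro}
\begin{proof}
Let $v$ be a place where all data are unramified. If $\eta_v=1$, then $\Pi_v$ is induced from characters $\chi_1^{\pm1},\dots,\chi_n^{\pm1}$. So $\cE_v$ is a subquotient of $i_P^H\rho$, where $\rho$ is the product of the characters $\chi_i\circ\det$ of $\GL_2$. Lemma \ref{bessel}(2) gives the vanishing for $m>n$. For $m=n$ it shows that $\xi$ must vanish on a maximal totally singular subspace $\Lambda'$ over $F_v$. If $E_{a',b'}$ were inseparable, $\xi$ would then vanish on $\Lambda'+F_ve=\Lambda'^\perp$, contrary to regularity. So $E_{a',b'}$ is \'etale and splits at $v$.

If $\eta_v\neq1$, then $\Pi_v$ is induced from $\chi_1^{\pm1},\dots,\chi_{n-1}^{\pm1},1,\eta_v$. For both $\mu=1$ and $\mu=\eta_v$, viewed as characters of $\SO_3$, the representation $\cE_v$ is a subquotient of
\[(\chi_1\circ\det)\times\cdots\times(\chi_{n-1}\circ\det)\times\mu\eta_v|\cdot|^{1/2}\rtimes\mu.\]
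Hence $B_\xi(\cE_v)$ is a subquotient of $\chi_1\times\cdots\times\chi_{n-1}\rtimes\mu$ for both choices. If $E_{a',b'}$ splits at $v$, these two representations have different cuspidal supports, and $B_\xi(\cE_v)=0$. By Chebotarev's theorem, a non-zero coefficient forces $E_{a',b'}\cong E$.

For $\xi=\lambda$ and almost all $v$, we have also shown that $B_\lambda(\cE_v)$ has finite length and that its Satake parameters lift to that of $\Pi_v$. So $\cD\Psi$ is an automorphic form. If it were not cuspidal, a minimal non-zero constant term would give a cuspidal representation of a proper Levi subgroup with these Satake parameters. By (P1), (P2) and strong multiplicity one, $\Pi$ would contain a summand $\rho\boxplus\tilde\rho$. This is impossible for $\Pi\in\mathcal T$.
\end{proof}

\subsection{Exchange of roots}\label{exchange}
For $1\leq i\leq n+1$, let $U^i\subset\SO(V_{i-1})$ be the unipotent radical of the stabilizer of the flag whose successive quotients are spanned by
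\[y_1;\ \dots;\ y_{i-1};\ x_i,y_i;\ \dots;\ x_{n-1},y_{n-1}.\]
For $i\geq n$ the flag is $y_1;\dots;y_{n-1}$. For $i\leq n$ and $w\in V^\flat$ put
\[\iota_i(w)=T(x_n,w)\prod_{i\leq j<n}T\big(x_j,(w,y_n)y_j^*\big),\qquad C_i=\operatorname{Stab}_{U^i}(x_i)\,\iota_i(V^\flat).\]
Let $\xi=\lambda_{a',b'}$ and $C_{n+1}=\operatorname{Stab}_{U^{n+1}}(\xi)$. We give $C_i$ the character
\[u\,\iota_i(w)\mapsto\psi\Big(\sum_{i\leq j<n}(ux_{j+1},x_j^*)+\sum_{j<n}(uy_{j+1},y_j^*)+\xi(w)\Big),\]
with $w$ omitted for $i=n+1$, and we give $N_{i-1}$ the restriction of $\psi_\xi$. Let $\cP^i_\xi$ be the coefficient along $N_{i-1}C_i$, viewed as a linear form on $\cE$. Write $\cP_\xi=\cP_\xi^{n+1}$. In particular $\cP_\lambda(\Psi)=W_{\cD\Psi}(1)$.

(\emph{The first $n$ rows}). Expand $\cP^i_\xi$ along the row $T(x_i,V_i)$. This row meets $C_i$ in $T(x_i,Y_i^\perp)$, where $Y_i=\langle y_1,\dots,y_{\min(i,n-1)}\rangle$. For $i<n$, the linear forms that occur are the $(\cdot,x_{i+1}+y)$ with $y\in Y_i$, and the group $X_i=T(Y_i,x_{i+1}^*)\subset C_i$ permutes them simply transitively. For $i=n$ they are the $\xi+(\cdot,y)$, and the same holds with $X_n=T(Y,y_n)$. The stabilizer in $C_i$ of the form with $y=0$ agrees with $C_{i+1}$ modulo the row. Unfolding gives
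\begin{equation}\label{ex1}
\cP^i_\xi(\Psi)=\int_{X_i(\A)}\cP^{i+1}_\xi(x\Psi)\,dx.
\end{equation}

The form $\cP_\xi^{i+1}(x\,\cdot)$ transforms under the row by a character that depends on $x$ through a closed embedding. So the integrand has compact support. If $\Psi$ is spherical outside $S$, the integral reduces to $X_i(F_S)$. Moreover, convolving $\Psi$ with a test function on the row inserts an arbitrary cutoff in $x$. We call this \emph{localization}. It recovers $\cP_\xi^{i+1}$ from $\cP_\xi^i$, place by place.

(\emph{The last $n$ rows}). Now take $\xi=\lambda_0$, and expand successively along the rows of $y_n^*,\dots,y_1^*$. Before the row of $y_j^*$ is treated, the remaining integration is over the stabilizer of $y_j^*$ in the maximal unipotent subgroup of $\SO(V_{2n-j})$ attached to $y_1,\dots,y_j$. This group meets the row in $T(y_j^*,\langle y_1,\dots,y_{j-1}\rangle)$. The linear forms that occur are those that agree with $-(\cdot,y_{j-1}^*)$ there.

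The regular ones contribute nothing, by Proposition \ref{vanish}. For $j\geq2$, the others form one simply transitive orbit under $T(y_{j-1},\langle y_1,\dots,y_{j-2},e\rangle)$, and the stabilizer is the group required at the next step. For $j=1$ only the zero form remains. The product of these groups is $N_0'$, so
\begin{equation}\label{ex2}
\cP_{\lambda_0}(\Psi)=\int_{N_0'(\A)}\cW(y\Psi)\,dy.
\end{equation}
The remarks after \eqref{ex1} apply again. When $p=2$ the orbit map involves $\beta\mapsto\beta^2$, which is still a closed embedding that detects integrality.

\subsection{Jacobi forms}
A linear form on the vectors of $\cE$ that are spherical outside $S$, defined for all $\Pi$ and $S$, will be called \emph{Eulerian} if it is a multiple of $\bigotimes_{v\in S}\mathcal K_v$, where $\mathcal K_v$ depends only on $\Pi_v$. By \eqref{const}, \eqref{ex1} and \eqref{ex2}, the forms $\cP^i_{\lambda_0}$ are Eulerian and non-zero. For a form $\cP$, put $\cP^+=\cP\circ\prod_{v\in S}\frac12(1+\eta_v(-1)c_v)$.

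\begin{pro}\label{jacobi}
\begin{enumerate}
\item Let $\Psi\in\cE$ be spherical outside $S$. If $t\in F_S^\times$ is sufficiently small at every place, then $\cP_\lambda(z_t\Psi)=2\,\cP_{\lambda_0}(z_t\Psi)$.
\item The form $\cP_\lambda^+$ is Eulerian.
\end{enumerate}
\end{pro}
\begin{proof}
It suffices to prove both statements for $\cP^1$. Indeed $z_t$ normalizes each $X_i$, and it changes $\lambda$ into $\lambda_{ta,t^2b}$, which tends to $\lambda_0$. So one localization works for both sides of (1) and for all small $t$. For (2), note that $c$ preserves all the groups and characters that define the $\cP^i_\lambda$.

Let $\SL_2$ act in the same way on all the planes $\langle x_j,y_j\rangle$, $j\leq n$, and dually on the dual planes. Its diagonal torus consists of the $z_t$. Let $\mathcal H$ be generated by the $T(x_n,\alpha y_n+\beta e)$ and the $\nu(\beta)=T(y_n,\beta e)$, and put $J=\SL_2\ltimes\mathcal H$. This group preserves $U^1$ and its character. Integrating $\Psi$ over $U^1$ and over the $T(x_n,\alpha y_n)$, against our characters, gives a function $\cF$ on $[J]$. Its Fourier coefficients along $\iota_1(V^\flat)$ are $\cF_\xi(j)=\cP^1_\xi(j\Psi)$. We have
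\[\lambda_{a',b'}\circ\nu(\beta)=\lambda_{a'+2\beta,\;b'-a'\beta-\beta^2}.\]
By Proposition \ref{vanish} and \eqref{ex1}, $\cF_\xi=0$ unless $\xi\in\lambda_0\circ\nu(F)$ or the algebra of $\xi$ is isomorphic to $E$.

(\emph{Characteristic $2$}). Here $\mathcal H$ is abelian. Let $\cF^{a'}$ be the coefficient of $\cF$ for the character $T(x_n,\alpha y_n+\beta e)\nu(\beta')\mapsto\psi(\alpha+a'\beta)$. It is the integral of $\sum_{b'}\cF_{\lambda_{a',b'}}$ over $\nu(F\backslash\A)$. The $b'$ with $E_{a,b'}\cong E$ are the $b+a\beta+\beta^2$, and each is obtained for two values of $\beta$. Hence
\[\cF^a(j)=\frac12\int_\A\cF_\lambda(\nu(\beta)j)\,d\beta,\qquad\cF^0(j)=\int_\A\cF_{\lambda_0}(\nu(\beta)j)\,d\beta.\]
Squaring is injective on $F\backslash\A$. By duality there is $\kappa\in F$ with $\psi(\kappa\beta^2)=\psi(a\beta)$ for all $\beta\in\A$; we include $\kappa$ among our rational data. Let $\bar u\in\SL_2(F)$ send $x_n$ to $x_n+\kappa y_n$ and fix $y_n$. It conjugates $T(x_n,\beta e)$ to $T(x_n,\kappa\beta^2y_n+\beta e)\nu(\kappa\beta)$. Therefore $\cF^a(j)=\cF^0(\bar uj)$, that is,
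\[\int_\A\cF_\lambda(\nu(\beta)j)\,d\beta=2\int_\A\cF_{\lambda_0}(\nu(\beta)\bar uj)\,d\beta.\]
For $j=1$, localization along $\iota_1(V^\flat)$ isolates $\beta_v\in\{0,a\}$. Since $\nu(a)=c$, this gives (2). For $j=z_t$ with $t$ small, the element $z_t^{-1}\bar uz_t$ fixes $\cF$, so $\bar u$ may be dropped. Moving $z_t$ to the left and localizing at $\beta=0$ gives (1).

(\emph{Odd characteristic}). Here $\mathcal H$ is a Heisenberg group. Let $\theta_\Phi$ be the theta series of its Weil representation $\omega$, and put $h(g)=\int_{[\mathcal H]}\cF(xg)\overline{\theta_\Phi(xg)}\,dx$. These functions span a genuine representation $\mathcal V$ of $\widetilde{\SL}_2(\A)$. Their Fourier coefficients are
\begin{equation}\label{FJ}
h_{b'}(g)=\int_\A\cF_{\lambda_{0,b'}}(\nu(\beta)g)\,\overline{\omega(g)\Phi(\beta)}\,d\beta,
\end{equation}
and they vanish unless $b'\in bF^2$. We show that $h$ is a theta series, in the spirit of \cite{GPS}.

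We use twice that a function on the metaplectic quotient is determined by its restriction to the adelic Borel subgroup, by weak approximation. First, $\mathcal V$ is killed by every test function on the local unipotent subgroup whose Fourier transform vanishes on $bF_v^2$. So it has no local Whittaker functional outside this square class. Second, a smooth genuine function that equals its constant term on the Borel subgroup is zero. Indeed it is then right invariant under the unipotent subgroup, hence under the whole local covering group.

In \eqref{ex1} and \eqref{ex2}, $z_t$ acts on $\cW$ by a character of absolute value $|t|^{n(2n-1)}$, and the total Jacobian is $|t|^{-(n-1)(2n+1)}$. So the constant terms $h_0$ lie in one principal series, and $|h_0(z_tg)|=|t|^{1/2}|h_0(g)|$. Thus $\mathcal V$ is admissible and square-integrable, hence a direct sum of irreducible representations.

A local genuine principal series has Whittaker functionals for all four square classes. It is either irreducible, or has two constituents one of which is an even Weil representation \cite{GS}. So each local component of a summand of $\mathcal V$ is supercuspidal, or is the even part of the Weil representation $\omega_b$ of class $b$. In both cases its Whittaker functions on the torus have the form $\omega_b(z_t)\Phi'_v(1)$, for a Schwartz function $\Phi'_v$. Hence some theta series $\sum_{x\in F}\omega_b(g)\Phi'(x)$ has the same non-constant coefficients as $h$ on the Borel subgroup. It therefore equals $h$.

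If $\Psi$ and $\Phi$ are spherical outside $S$, we may take $\Phi'$ standard outside $S$. Then $h_b(z_t)=2h_0(z_t)$ for small $t\in F_S^\times$, because $\Phi'(t)=\Phi'(-t)=\Phi'(0)$. Taking $\Phi_S$ supported near $0$ in \eqref{FJ} gives (1).

For (2), let $\Psi$ be a pure tensor with $c_v\Psi=\eta_v(-1)\Psi$ for $v\in S$, and take each $\Phi_v$ even with small support. Then $z_{-1}$ acts on $h$, at each place, as it acts on constant terms. So $\Phi'$ may be taken even at each place. An even local Schwartz function is determined by $g\mapsto\omega_b(g)\Phi'_v(0)$. Since $h_0$ is a product of local functions, so is $\Phi'$, and $h_b(1)=2\Phi'(1)$ is Eulerian.
\end{proof}

\subsection{A mass formula}
For an irreducible unitary generic representation of $G(F_v)$, the stable integral of matrix coefficients against $\psi_U^{-1}$ exists and is not identically zero \cite[\S2]{LM1}. The proof is valid in any characteristic: embed the representation in one induced from a supercuspidal, and average so that the sections are supported in the open cell. Let $\pi\subset\cC^{\gen}$ be irreducible and unramified outside $S$. By uniqueness of Whittaker models there is a constant $a_S(\pi)$ such that
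\begin{equation}\label{aS}
W_{\varphi'}(1)\overline{W_\varphi(1)}=a_S(\pi)\int^{\mathrm{st}}_{U(F_S)}\langle u\varphi',\varphi\rangle\psi_U^{-1}(u)\,du
\end{equation}
for all $\varphi,\varphi'\in\pi$ spherical outside $S$.

\begin{thm}\label{mass}
We have
\[\sum_\pi a_S(\pi)=\frac{2^{1-d}\,\Delta^S}{L^S(1,\Pi,\wedge^2)},\]
where $\pi$ runs over the finitely many irreducible summands of $\cC^{\gen}\cap\cC_\Pi$ that are unramified outside $S$.
\end{thm}
\begin{proof}
Let $\varphi$ be a cusp form. Integrate $\overline\varphi$ over $[G]$ against the $(N_n,\psi_\lambda)$-coefficient of $E(f,s)$, for $\operatorname{Re}(s)\gg0$, and unfold the Eisenstein series. As in Lemma \ref{bessel}, only the subspaces $\Lambda'+\langle x_1^*,\dots,x_n^*\rangle$ contribute. If $\Lambda'\subset\ker\lambda$, the term involves a constant term of $\varphi$ and vanishes. There remains an integral over $R(F)\backslash G(\A)$, in which $\varphi$ may be replaced by its average over $[N']$. This average is a cuspidal function on the mirabolic group, so it equals $\sum_{\gamma\in U(F)\backslash R(F)}W_\varphi(\gamma g)$. The integral therefore equals
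\begin{equation}\label{unfold}
\int_{U(\A)\backslash G(\A)}\cA_\lambda f(g)\,\overline{W_\varphi(g)}\,dg.
\end{equation}

Let $f$ and $\varphi\in\cC_\Pi$ be spherical outside $S$, and let $f_v$ be supported in $PN_nG$ for $v\in S$. The local integrals at $S$ are then entire. Proposition \ref{unr} gives
\begin{equation}\label{RS}
\langle\cD\cE(f),\varphi\rangle=\kappa_1\langle\cA_\lambda f_S,W_\varphi\rangle_S,\qquad\kappa_1=2^d\kappa_0\frac{L^S(1,\Pi,\wedge^2)}{\Delta^S}.
\end{equation}
The factor $2^d$ compares the poles of $L^S(s+\frac12,\Pi,\Sym^2)$ and $L^S(2s,\Pi,\Sym^2)$. By (P1), $\kappa_1$ is finite and non-zero. In particular $\cD\cE(f)\in\cC^{\gen}$.

Now take the $f_v$ of Proposition \ref{local} for $v\in S$, and put $\Psi=\cE(z_tf)$ with $t\in F_S^\times$ small. Let $I\neq0$ be the product over $S$ of the integrals over $N_0'$ in that proposition. By \eqref{aS}, \eqref{RS} and Proposition \ref{local}, the component of $\cD\Psi$ in $\pi$ has Whittaker coefficient $a_S(\pi)\kappa_1I$. Hence
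\[\cP_\lambda(\Psi)=\kappa_1I\sum_\pi a_S(\pi).\]
By Proposition \ref{jacobi}(1), \eqref{ex2} and \eqref{const}, the left side equals $2\kappa_0I$.
\end{proof}

\begin{rmk}\upshape
Formula \eqref{unfold} holds for any isobaric sum $\tau$ of distinct unitary cuspidal representations in place of $\Pi$. It gives another proof that the lift of a generic $\pi$ lies in $\mathcal T$ once that lift is unitary. Take $\tau=\tilde\Pi_1\boxplus\tau_2$, with $\tau_2$ cuspidal, not self-dual, and distinct from $\Pi_1$ and $\tilde\Pi_1$. The integral has a pole at $\frac12$ of order at least the multiplicity of $\Pi_1$. The Eisenstein series has at most a simple pole there, and only if $\Pi_1$ is orthogonal.
\end{rmk}

\section{Image and fibres of the functoriality}
\subsection{Local uniqueness}
Let $\phi=\bigotimes\phi_v$ with $\phi_v\in\Gamma_v$, where outside $S$ the function $\phi_v$ is supported on $U(F_v)G(\mathcal O_v)$ and equals $1$ on $G(\mathcal O_v)$. The Poincar\'e series $P_\phi(g)=\sum_{U(F)\backslash G(F)}\phi(\gamma g)$ satisfies
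\begin{equation}\label{poinc}
\langle P_\phi,\varphi\rangle=\frac{\langle\phi_S,W_\varphi\rangle_S}{\Delta^S},\qquad W_{P_\phi}(1)=\sum_\gamma\prod_vO_\gamma(\phi_v),
\end{equation}
for $\varphi$ spherical outside $S$. Here $\gamma$ runs over the \emph{relevant} rational elements of the normalizer of the maximal torus, those for which $\psi_U(\gamma u\gamma^{-1})=\psi_U(u)$ on $U_\gamma=U\cap\gamma^{-1}U\gamma$, and
\[O_\gamma(\phi_v)=\int_{U_\gamma\backslash U}\phi_v(\gamma u)\psi_U^{-1}(u)\,du.\]
Only finitely many double cosets meet the support of $\phi$.

\begin{pro}\label{sc}
Let $\pi_1,\pi_2$ be generic supercuspidal representations of $G(F_v)$ whose parameters have the same underlying representation. Then $\pi_2\cong\pi_1$ or $\pi_2\cong\pi_1^c$.
\end{pro}
\begin{proof}
Suppose not. Choose Whittaker functions $W_i\in\Gamma_v$ of $\pi_i$ with $W_i(1)=1$. The functions $W_1+W_1^c$ and $W_2+W_2^c$ have independent images in the $(U,\psi_U)$-coinvariants of $\Gamma_v$.

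Consider the generic cuspidal representations whose component at $v$ is one of the $\pi_i$ or $\pi_i^c$. By (P1) and (P2), their lifts all have the same component at $v$, since it is generic with a prescribed cuspidal support. Proposition \ref{jacobi}(2) attaches to this component one linear form $\mathcal K_v$, which we restrict to $\Gamma_v$ by Lemma \ref{bessel}(1). Choose a non-trivial combination $\phi_v$ of our two functions with $\mathcal K_v(\phi_v)=0$.

Let the other $\phi_w$ be $c$-invariant. Then $P_\phi$ is a cusp form in $\cC^{\gen}$. By \eqref{RS} and \eqref{poinc}, its projection to each $\cC_\Pi$ is a multiple of $\cD\cE(f)$, where $\cA_\lambda f_w=\phi_w$ for $w\in S$. Since $\cA_\lambda(cf_w)=\eta_w(-1)(\cA_\lambda f_w)^c$, the Whittaker coefficient of $\cD\cE(f)$ equals $\cP_\lambda^+(\cE(f))$. This vanishes for every $\Pi$ that occurs. Hence
\begin{equation}\label{zero}
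\sum_\gamma\prod_wO_\gamma(\phi_w)=0.
\end{equation}

On the other hand, $O_\gamma(\phi_v)\neq0$ for some rational $\gamma$. To see this, filter $\Gamma_v$ by Bruhat cells. On each cell, orbital integrals identify the coinvariants with the test functions on the set of relevant elements. If this set is non-empty, the cell is attached to a Levi subgroup as in Lemma \ref{germ}, and the set is a coset of the centre of that subgroup. It contains the rational Tits representative for the pinning defining $\psi_U$. The centre is a product of a split torus with $\mu_2$ or $\SO(E)$, or is a split torus, so its rational points are dense. If all rational orbital integrals vanished, induction on the cells would show that $\phi_v$ is zero in the coinvariants, which it is not.

Fix such a $\gamma$, and take $S$ so large that $O_\gamma(\phi_w)=1$ outside $S$. At the other places of $S$, take $\phi_w$ supported on $U$ times a small neighbourhood of $\{\gamma,\gamma^c\}$, with $O_\gamma(\phi_w)\neq0$. The double cosets are closed. So for small neighbourhoods only $\gamma$ and $\gamma^c$ contribute to \eqref{zero}. Their contributions are equal and non-zero, a contradiction.
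\end{proof}

\begin{thm}\label{unique}
Two irreducible generic representations of $G(F_v)$ with the same parameter are isomorphic.
\end{thm}
\begin{proof}
Let $\pi_0$ be a generic supercuspidal representation of the group in $2n_0\geq4$ variables, and let $\rho$ be a unitary supercuspidal representation of $\GL_m(F_v)$. Globalizing $\pi_0$ \cite{GaLo} and applying (P1)--(P3), we see that $\gamma(s,\pi_0\times\rho,\psi_v)$ is the $\gamma$-factor of the tensor product of the parameters. It is also a monomial times $L(1-s,\tilde\pi_0\times\tilde\rho)/L(s,\pi_0\times\rho)$. The poles of $L(s,\pi_0\times\rho)$ are simple and lie on $\operatorname{Re}(s)=0$, and a pole at $0$ forces $\rho\cong\tilde\rho$ and $\pi_0^{c^m}\cong\pi_0$; see \cite[\S7]{Sh}, \cite[\S5]{Lo3} and \cite[\S3]{dCHL}.

For real $t$, let $\mathsf m(t)$ be the multiplicity of the parameter of $\tilde\rho|\det|^{-t}$ in that of $\pi_0$. The order of the $\gamma$-factor at $s=t$ is $\mathsf m(t)-\mathsf m(t-1)$. It follows that $\mathsf m(t)=0$ for $t\neq0$ and that $\mathsf m(0)\leq1$. So the parameter of $\pi_0$ is a sum of distinct self-dual irreducible representations. If one of them has odd dimension, then $\pi_0^c\cong\pi_0$. For an anisotropic torus $\SO(E_v)$, these facts and Proposition \ref{sc} follow from class field theory.

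Now let $\pi$ be generic, with cuspidal support $\rho_1\otimes\cdots\otimes\rho_j\otimes\pi_0$, where $\pi_0$ may be absent. The parameter of $\pi_0$ is the sum of the self-dual constituents that occur with odd multiplicity in the parameter of $\pi$. By Proposition \ref{sc}, the parameter of $\pi$ therefore determines its cuspidal support up to $c$. An induced representation has at most one generic constituent, so $\pi$ is determined up to $c$.

Finally, suppose that $\pi$ and $\pi^c$ have the same parameter. Its centralizer then contains an element of determinant $-1$, so it has a self-dual constituent of odd dimension. If this constituent comes from some $\rho_i$, the Weyl element that replaces $\rho_i$ by $\tilde\rho_i$ shows that the cuspidal support is $c$-invariant. Otherwise $\pi_0^c\cong\pi_0$. In both cases $\pi^c\cong\pi$.
\end{proof}

\subsection{Proof of the main theorem}
The lift takes values in $\mathcal T$, by (P2) and (P3). For $\Pi\in\mathcal T$, the sum in Theorem \ref{mass} is non-zero, hence not empty. So the lift is onto.

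Let $\pi,\pi'$ be globally generic with the same lift. After replacing $\pi'$ by $\pi'^c$ if necessary, both occur in the same $\mathfrak H_\sigma$. By (P2), they have the same parameter at every place. By Theorem \ref{unique}, $\pi\cong\pi'$. This proves (1).

The sum in Theorem \ref{mass} thus runs over $\{\pi,\pi^c\}$. It has $e_\pi$ terms, and they are equal because $c$ preserves $\psi_U$ and the measures. Formula \eqref{aS} now gives (2).\qed

\subsection{A Kuznetsov formula}
Let $\sigma$ be an elliptic parameter, and let $S_\sigma$ be its centralizer in $\SO_{2n}$. We have shown that exactly one globally generic cuspidal representation $\pi_\sigma$ occurs in $\mathfrak H_\sigma$, up to isomorphism. Let $W_{\sigma,v}$ be any Whittaker function of $\pi_{\sigma,v}$ with $W_{\sigma,v}(1)=1$.

\begin{thm}\label{kuz}
Let $\phi$ be as in \eqref{poinc}, with some $\phi_v$ in the Whittaker model of a supercuspidal representation. Then
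\[\sum_\gamma\prod_vO_\gamma(\phi_v)=\sum_\sigma\frac{1}{|S_\sigma|\,L^S(1,\wedge^2\sigma)}\prod_{v\in S}[\phi_v,W_{\sigma,v}],\]
where $\sigma$ runs over the elliptic parameters unramified outside $S$.
\end{thm}
\begin{proof}
By \eqref{aS} and \eqref{poinc}, the component of $P_\phi$ in $\pi=\pi_\sigma$ has Whittaker coefficient $a_S(\pi)(\Delta^S)^{-1}\prod_{v\in S}[\phi_v,W_{\sigma,v}]$. If $\sigma$ has a constituent of odd dimension, then $\sigma=\sigma^c$ and $|S_\sigma|=2^{d-1}$. Otherwise $\sigma\neq\sigma^c$ and $|S_\sigma|=2^d$. In both cases
\[\sum_{\sigma:\ \pi_\sigma\cong\pi}\frac1{|S_\sigma|}=\frac{1}{2^{d-1}e_\pi}.\]
We conclude by the main theorem.
\end{proof}

\end{document}
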